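\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent Proof:\ }{\hfill$\square$\bigskip}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\begin{center}
{\LARGE Generalized Differential Galois Theory\\[4pt] over a Fixed Field}
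\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Over a finitely generated differential field with one parameter and constrainedly closed constants, all differential algebraic groups, connected or not, are shown to be Galois groups if and only if the field has transcendence degree at least two over its constants. With $m$ parameters, all algebraic groups are Galois groups if and only if this degree exceeds $m$.}\\

\noindent{\bf Introduction} In \cite[1955]{kol55}, Kolchin realized each connected algebraic group as the Galois group of a strongly normal extension. In \cite[2007]{land}, Landesman generalized strong normality so that the Galois groups are the differential algebraic groups of \cite[1985]{kol85}. He proved that each connected one is the Galois group of some extension \cite[Theorem 3.66]{land}. His ground field is built from a generic point of the group, and so it changes with the group. In this paper the ground field is prescribed in advance, and the group need not be connected.

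Let $\E=\{\epsilon_1,\ldots,\epsilon_m\}$, $m\ge1$, and $\delta$ be commuting derivations of a field $\cF$. Suppose that the field $\cC$ of $\delta$-constants is constrainedly closed as an $\E$-field, and that $\cF$ is finitely generated over $\cC$ as a differential field. Let $d\le\infty$ be the transcendence degree of $\cF$ over $\cC$. The main result is the following (Theorem \ref{main}).
\begin{quote}
{\it For $m=1$, every differential algebraic group over $\cC$ is a Galois group over $\cF$ if and only if $d\ge2$.}
\end{quote}
Thus the single field $\cC(x,e^x)$ serves for all groups, including those that are non-linear, disconnected and infinite dimensional.

For any $m$ and any $\cF\ne\cC$, an algebraic group, regarded as a differential algebraic group, is a Galois group over $\cF$ if and only if $d>m$ or its identity component is perfect (Theorem \ref{algebraic}). Both results rest on an existence theorem valid for all $m$ (Theorem \ref{existence}). Examples show that for $m\ge2$ even $d=\infty$ does not force all differential algebraic groups to occur, and that it is not enough for $\cC$ to be algebraically closed. Whether some finitely generated field realizes all groups when $m\ge2$ is not decided here. The appendix removes connectedness from Landesman's theorem with no hypothesis on the constants.

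Earlier work with parameters has dealt mostly with linear groups over $\cC(x)$. The additive group $G_a$ is not a Galois group over this field, although it is over certain larger ones \cite{land}, \cite[Section 7]{cs}. For universal $\cC$, Mitschi and Singer \cite{ms} and Dreyfus \cite{dreyfus} showed that a linear group occurs over $\cC(x)$ exactly when it has a finitely generated Kolchin dense subgroup. This condition was made explicit by Singer \cite{singer} for linear algebraic groups, and by Minchenko, Ovchinnikov and Singer \cite{mos} for unipotent groups. Theorem \ref{algebraic} contains Singer's result. Bachmayr \cite{bachmayr} realized classes of linear groups over $k((t))(x)$. Without parameters, Hartmann \cite{hartmann} realized all linear algebraic groups over rational function fields, and Singer \cite[Appendix]{flln} realized the connected ones over nonconstant finitely generated differential fields, in both cases with algebraically closed constants. The structure of Landesman's extensions is studied further in \cite{lsp,lsm}.

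The proof prescribes finitely many poles of one logarithmic differential equation so that all its prolongations have full Galois group. Several tools are borrowed: prolongations of groups from Buium \cite{buium}, reduction through the unipotent radical from Kovacic \cite{kovacic}, equivariance under a finite group from Hartmann, the use of local conditions from Cook, Mitschi and Singer \cite{cms}, and poles of Coxeter type from Frenkel and Gross \cite{fg}. The main new ingredient is that, for $d>m$, the residue fields of $\cF$ contain elements satisfying no linear differential equation over $\cC$. Finitely many residues then control infinitely many prolongations.

\bigskip
\noindent\textbf{A Simple Example}\\

Let $m=1$, choose $t\in\cC$ with $\epsilon t=1$, and let $\cF=\cC(x,y)$, where $\delta x=1$, $\delta y=y$ and $\epsilon x=\epsilon y=0$. Let $y_0$ be an indeterminate killed by $\epsilon$ and $\delta$. The substitution $y=y_0e^x$ embeds $\cF$ in $\cC(y_0)((x))$, and under it
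\[a=\frac1{x(y-t)}\]
has residue $1/(y_0-t)$. The residues $n!/(y_0-t)^{n+1}$ of the elements $\epsilon^na$ are linearly independent over $\cC$, while each element of $\delta\cF$ has residue zero. By \cite[Section 4.1]{land}, a primitive of $a$ generates an extension with Galois group all of $G_a$. Over $\cC(x)$ this cannot happen, because there the residues lie in $\cC$.

\section{Prolongations of Groups}

\subsection{Notation}

All fields have characteristic zero. Except in the appendix, $\E$, $\delta$, $\cF$, $\cC$ and $d$ are as in the introduction. That $\cC$ is constrainedly (or differentially) closed means that every nonzero finitely $\E$-generated $\cC$-algebra has an $\E$-homomorphism to $\cC$. The field $k=\cC^{\E}$ is algebraically closed. The ring $D=\cC[\E]$ of linear differential operators is a Noetherian domain. Let $\cU$ be universal over $\cF$, and put $\cK=\cU^\delta$.

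The following facts are taken from \cite[Sections 1.4, 1.6 and 2.2]{land}. A finitely generated $(\E,\delta)$-extension $\cG$ of $\cF$ is {\it $\E$-strongly normal} if $\cG^\delta=\cC$ and $\sigma\cG\subset\cG\cK$ for each differential isomorphism $\sigma$ of $\cG$ into $\cU$ over $\cF$. These isomorphisms are identified with the differential automorphisms of $\cG\cK$ over $\cF\cK$. They form an $\E$-$\cC$-group relative to $\cK$, that is, a differential algebraic group, in which $\cC\langle\sigma\rangle=(\cG\sigma\cG)^\delta$. Closed subgroups defined over $\cC$ correspond to intermediate differential fields. The fixed field of a normal one is $\E$-strongly normal, with the quotient as its group. A group will be said to {\it occur over} $\cF$ if it is $\E$-$\cC$-isomorphic to the Galois group of an $\E$-strongly normal extension of $\cF$.

An {\it $\E$-group} will mean a Kolchin closed subgroup of an algebraic group, both defined over $\cC$. For $m=1$, every connected $\E$-$\cC$-group is isomorphic to such a subgroup, by Pillay's theorem \cite{pillay}. The same then holds for a disconnected $G$, since coset representatives in $G(\cC)$ give an embedding of $G$ in the wreath product $G^\circ\wr(G/G^\circ)$.

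\subsection{The Cotangent Module}

Let $G$ be an $\E$-group and $H$ its Zariski closure. Let $\tau_nH$ be the $n$th prolongation of $H$ with respect to $\E$, and let $\nabla_n$ be the homomorphism sending a point to the family of its derivatives of order at most $n$. Denote by $G_n$ the Zariski closure of $\nabla_nG(\cC)$ in $\tau_nH$, so that $G_0=H$. Two standard properties will be used (see \cite{buium,moosa}).
\begin{enumerate}
\item[P1] The map $G_{n+1}\to G_n$ is surjective. Its kernel is a vector group which, under conjugation, is a submodule of a direct sum of copies of $\Lie H$.
\item[P2] The derivations $\E$ act on the structure sheaf of the group scheme $G_\infty=\varprojlim G_n$ and commute with the group operations. The part of $G_\infty$ above an affine open subset of $H$ is the spectrum of a finitely $\E$-generated algebra. For an $\E$-field $K\supset\cC$, the group $G(K)$ consists of the $K$-points of $G_\infty$ that commute with $\E$.
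\end{enumerate}
By P1, $G_n^\circ$ is the preimage of $H^\circ$. Hence $G^\circ=G\cap H^\circ$, and its differential function field is $\cC\langle G^\circ\rangle=\bigcup_n\cC(G_n^\circ)$.

Put $\omega_n=(\Lie G_n)^*$. The union $\omega=\bigcup_n\omega_n$ is the cotangent space of $G_\infty$ at the identity. It is a $D$-module generated by $\omega_0$, and will be called the {\it cotangent module} of $G$. For an $\E$-field $K\supset\cC$, put
\[\fg(K)=\Hom_D(\omega,K).\]
This is a vector space over $K^\E$. An element $a\in\fg(K)$ restricts to $a_n\in K\otimes\Lie G_n$. Conjugation by $G(\cC)$ acts $D$-linearly on $\omega$, and the resulting action on $\fg(K)$ is written $\Ad$. A set of linear maps {\it separates} a subspace if no nonzero element of the subspace is killed by all of them.

\begin{lemma}\label{cotangent}
The set $\fg(\cC)$ separates $\omega$. If $G=H$, then $\omega$ is a free $D$-module of rank $\dim H$.
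\end{lemma}
\begin{proof}
For $0\ne v\in\omega$, the algebra $\operatorname{Sym}(\omega)[1/v]$ is nonzero and finitely $\E$-generated, so it has an $\E$-homomorphism to $\cC$. If $G=H$, then $G_n=\tau_nH$ has dimension $\binom{n+m}{m}\dim H$. The derivatives of order at most $n$ of a basis of $\omega_0$ span $\omega_n$, and therefore they are independent.
\end{proof}

\subsection{Finite Subgroups}

\begin{lemma}\label{finite}
Every finite subgroup $W$ of $H(\cC)$ is conjugate under $H^\circ(\cC)$ to a subgroup of $G(\cC)$.
\end{lemma}
\begin{proof}
The positive degree cohomology of $W$ in a $\cC$-vector space vanishes. By P1 and the vanishing of $H^2$, the inclusion $\psi:W\to H(\cC)$ lifts successively to each $G_n(\cC)$, and so to $G_\infty(\cC)$. By the vanishing of $H^1$, the variety $\Hom(W,H)\subset H^W$ and the $H^\circ$-orbit of $\psi$ have the same tangent space at $\psi$ (this is Weil's rigidity argument). Hence $\psi$ has an affine neighborhood $A$ in $H^W$ such that $A\cap\Hom(W,H)$ lies in the orbit.

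Consider the equations $g_vg_w=g_{vw}$ $(v,w\in W)$ on the part of $G_\infty^W$ above $A$. By P2 they define the spectrum of a finitely $\E$-generated algebra, which is nonzero because $\psi$ lifts. An $\E$-homomorphism of this algebra to $\cC$ gives a homomorphism $W\to G(\cC)$ conjugate to $\psi$.
\end{proof}

\begin{corollary}\label{weights}
\begin{enumerate}
\item There is a finite subgroup $W$ of $G(\cC)$ with $G=WG^\circ$.
\item There are a maximal torus $T$ of $H$ and a finite decomposition $\omega=\bigoplus_\lambda\omega^\lambda$ into $D$-submodules, indexed by characters of $T$, with the following property. Each $G_n$ has a maximal torus $T_n$, mapping isomorphically onto $T$, such that the decomposition of $\omega_n$ dual to the weight decomposition of $\Lie G_n$ is $\bigoplus_\lambda(\omega^\lambda\cap\omega_n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every algebraic group over $\cC$ has a finite subgroup meeting all its components \cite{bs}, \cite[Theorem 1.1]{brion}. The lemma now gives part 1.

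Let $T$ be a maximal torus of $H$, and let $\Phi$ consist of $0$ and the weights of $T$ on $\Lie H$. Choose $t\in T(\cC)$ of finite order at which the characters in $\Phi$ take distinct values. After a conjugation, $t\in G(\cC)$. The preimage of $T$ in $G_n$ is connected, affine and solvable, so $\nabla_nt$ lies in a maximal torus $T_n$ of it. By P1, $T_n$ maps isomorphically onto $T$, and its weights on $\Lie G_n$ belong to $\Phi$. The weight spaces are therefore the eigenspaces of $t$. Since $t$ acts $D$-linearly on $\omega$ with eigenvalues in $k$, its eigenspaces are $D$-submodules.
\end{proof}

Write $\fg^\lambda(K)=\Hom_D(\omega^\lambda,K)$, a direct summand of $\fg(K)$.

\section{Equations with Prescribed Poles}

\subsection{Horizontal Points}

Let $\Gamma$ be a connected algebraic group over $\cC$, acting on a $\cC$-variety $Y$. Let $\cL$ be a $\delta$-field whose constants contain $\cC$, and let $a\in\cL\otimes\Lie\Gamma$. A point $q\in Y(\cL)$ is {\it horizontal} for $a$ if the tangent vector $f\mapsto\delta(f(q))$ is the value at $q$ of the vector field $a$. For $\Gamma$ acting on itself by left translation, this says that the logarithmic derivative $l\delta(q)$ is $a$. If $q$ is horizontal for $a$ and $g\in\Gamma(\cL)$, then $gq$ is horizontal for $\Ad(g)a+l\delta(g)$. Denote by $\delta_a$ the extension of $\delta$ to the function field $\cL(\Gamma)$ that makes the generic point horizontal.

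\begin{lemma}\label{constants}
Assume $\cL^\delta=\cC$. If no $\Gamma/P$, with $P$ a proper closed subgroup, has a horizontal $\cL$-point, then the field of constants of $\delta_a$ is $\cC$.
\end{lemma}
\begin{proof}
Take the coordinate ring over $\cL$ of an affine open subset of $\Gamma$, and divide by a maximal $\delta_a$-ideal. The quotient field has constants $\cC$ \cite[Lemma 1.17]{vdps} and is generated by a horizontal point $\alpha$ of $\Gamma$. By \cite[Chapter VI, Section 7]{kol73}, $\cL(\alpha)$ is strongly normal, and $\sigma\mapsto\alpha^{-1}\sigma\alpha$ identifies its Galois group with a closed subgroup $P$ whose dimension is the transcendence degree. The point $\alpha P$ is horizontal and invariant, hence rational over $\cL$. Thus $P=\Gamma$, the point $\alpha$ is generic, and $\cL(\alpha)\cong\cL(\Gamma)$.
\end{proof}

Let $U$ be the largest connected normal unipotent subgroup of $\Gamma$. Put $R=\Gamma/U$ and $S=R/Z(R)$. A connected algebraic group is the product of its center and its largest connected affine subgroup \cite{rosenlicht}. Therefore $S$ is a direct product of simple adjoint groups.

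\begin{lemma}\label{spaces}
For each proper closed subgroup $P$ there is an equivariant map from $\Gamma/P$ to a homogeneous space $Y$ of one of the following kinds:
\begin{enumerate}
\item a quotient group of $R$ that is $G_m$ or a nonzero abelian variety;
\item the quotient of a simple factor of $S$ by a proper parabolic subgroup;
\item an affine variety $S/Q$, where $Q\ne S$ and $Q^\circ$ is reductive;
\item an affine space of positive dimension, on which $\Gamma$ acts by affine transformations with irreducible linear part and $[U,U]$ acts trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the image $Q$ of $P$ in $S$ is proper. Either $Q^\circ$ is reductive, in which case $S/Q$ is affine, or $Q$ lies in a proper parabolic subgroup, by the Borel--Tits theorem \cite[Section 30.3]{humphreys}. This gives kind 3 or kind 2.

Suppose that $P$ maps onto $S$ but not onto $R$. Its image in $R$ contains $[R,R]$. The quotient of $R$ by this image is a nontrivial extension of an abelian variety by a torus, which gives kind 1.

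Finally suppose $PU=\Gamma$. Since $U$ is nilpotent and $P\cap U\ne U$, the subgroup $(P\cap U)[U,U]$ is proper in $U$, and it is normal in $\Gamma$. Enlarge it to a normal subgroup $U'$ for which $V=U/U'$ is an irreducible $\Gamma$-module. Then $\Gamma/U'=V\rtimes(PU'/U')$, and $\Gamma/PU'$ is of kind 4.
\end{proof}

\subsection{The Local Criterion}\label{poles}

In this subsection $G$ is a connected $\E$-group, and $T$ is as in Corollary \ref{weights}. Let $U_n$ be the largest connected normal unipotent subgroup of $G_n$. By P1 the groups $R$ and $S$ attached to $G_n$ do not depend on $n$.

Call $r\in\fg(K)$ {\it nonresonant} if no $r_n$ has a nonzero integer eigenvalue in any representation of $G_n$. {\it Every $r$ has a nonresonant multiple $sr$ with $s\in k^*$.} Indeed, the composition factors of these representations are representations of the largest affine quotient of $H$. All the eigenvalues therefore lie in the additive group $A$ generated by the eigenvalues of $r_0$ in one faithful representation of that quotient. Since $\mathbb QA$ has finite dimension, there is a nonzero algebraic number $s$ with $s^{-1}\notin\mathbb QA$.

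Let $b\in z^{-1}\fg(K)[z^{-1}]$, and let $\cL\supset\cC$ be an $(\E,\delta)$-field. Say that $a\in\fg(\cL)$ {\it has the pole} $b$ if there is an embedding $\cL\to K((z))$ over $\cC$, carrying $\delta$ to $\dd/\dd z$, under which $a-b$ maps $\omega$ into $K[[z]]$. The coefficient field $K$ may always be enlarged.

Fix simple roots of $S$ relative to the image $\overline T$ of $T$. By Lemma \ref{cotangent}, for each root $\alpha$ there is $e_\alpha\in\fg^\alpha(\cC)$ whose image in $\Lie S$ is a nonzero root vector. There is also $h\in\fg^0(\cC)$ whose image is tangent to no proper subtorus of $\overline T$. To find it, take $h_i\in\fg^0(\cC)$ mapping to a basis of $\Lie\overline T$. The values on the $h_i$ of the differentials of the characters of $\overline T$ lie in a finitely generated field. Put $h=\sum s_ih_i$, where the $s_i$ are algebraic numbers linearly independent over that field.

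Consider the following finite list of poles.
\begin{enumerate}
\item $z^{-2}r$, for $r$ in a finite subset of $\fg(\cC)$ whose image spans $\Lie H$.
\item $z^{-2}\sum_ie_{\alpha_i}+z^{-3}e_{-\theta}$, for each simple factor of $S$, where the $\alpha_i$ are its simple roots and $\theta$ is its highest root.
\item $z^{-1}e$ and $z^{-1}h$, where $e$ is the sum of the $e_\alpha$ over all simple roots of $S$, and $e$ and $h$ are scaled to be nonresonant.
\item $z^{-1}r$, for $r$ in a finite set $\mathcal R$ of nonresonant elements, each lying in some $\fg^\lambda(K)$. Here $\lambda$ and $K$ may depend on $r$.
\end{enumerate}

\begin{proposition}\label{local}
Assume one of the following.
\begin{enumerate}
\item[\rm(i)] $\mathcal R$ separates $\omega$.
\item[\rm(ii)] For some $n_0$, $\mathcal R$ separates $\omega_{n_0}$, and the kernel of $G_n\to G_{n_0}$ lies in $[U_n,U_n]$ for all $n\ge n_0$.
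\end{enumerate}
If $\cL^\delta=\cC$ and $a\in\fg(\cL)$ has every pole in the list, then for each $n$ the field of constants of $\delta_{a_n}$ on $\cL(G_n)$ is $\cC$.
\end{proposition}
\begin{proof}
It suffices to treat large $n$. Put $\Gamma=G_n$. By Lemmas \ref{constants} and \ref{spaces}, it must be shown that no space $Y$ of the four kinds has a horizontal $\cL$-point $q$. Each kind is excluded by the poles with the same number, with $q$ regarded as a point over $K((z))$.

{\it Kind 1.} Some $r$ in item 1 has nonzero image in $\Lie Y$, so $l\delta(q)$ has a double pole. But on $G_m$ a logarithmic derivative has at most a simple pole. On an abelian variety it has none, since $q\in Y(K[[z]])$ by completeness.

{\it Kind 2.} Work in the relevant simple factor $S_1$, over an algebraic closure of $K$. Let $N-1$ be the height of $\theta$, let $s^N=z$, and let $\mu$ be the cocharacter on which every simple root has value $1$. Put $\Lambda=\sum_ie_{\alpha_i}+e_{-\theta}\in\Lie S_1$. By Kostant \cite[Section 6]{kostant}, $\Lambda$ is regular semisimple. Let $\ft'$ be its centralizer.

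The point $q'=\mu(s)^{-1}q$ is horizontal for an element of the form
\[s^{-2N-1}\Lambda+O(s^{-N}).\]
Since $Y$ is complete, $q'$ is regular at $s=0$, with value $y$, say. The derivation $\delta$ maps $K[[s]]$ into $s^{1-N}K[[s]]$, so the vector field $\Lambda$ vanishes at $y$. Hence the stabilizer $Q$ of $y$, a proper parabolic subgroup, has $\Lambda\in\Lie Q$ and so $\ft'\subset\Lie Q$.

Let $\zeta$ be a primitive $N$th root of unity, and put $\gamma=\mu(\zeta)$. From $q'(\zeta s)=\gamma^{-1}q'(s)$ it follows that $\gamma\in Q$. Since $\Ad(\gamma)\Lambda=\zeta\Lambda$, the element $\gamma$ normalizes $\ft'$. The linear form $u\mapsto\operatorname{tr}(\operatorname{ad}u\,|\,\Lie Q)$ on $\ft'$ is $\gamma$-invariant, and it is nonzero because $Q$ is proper. As $\gamma$ has finite order, it fixes some $u\ne0$ in $\ft'$. No root has height divisible by $N$, so $u$ lies in the original Cartan subalgebra. Then $[u,\Lambda]=0$ gives $\alpha_i(u)=0$ for all $i$, whence $u=0$. This is a contradiction.

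For the remaining kinds $Y$ is affine, and the following observation applies: {\it at a pole $z^{-1}r$ with $r$ nonresonant, the vector field $r_n$ has a zero in $Y(K)$.} To see this, embed $Y$ equivariantly as a closed subvariety of a representation, and write $q=\sum q_jz^j$. If the lowest nonzero coefficient had index $j<0$, it would satisfy $r_nq_j=jq_j$, which is impossible. So $q$ is regular, $q_0\in Y(K)$, and the coefficient of $z^{-1}$ in $\delta q=a_nq$ gives $r_nq_0=0$.

{\it Kind 3.} Over an algebraically closed extension of $\cC$, the observation shows that $\Lie Q$ contains conjugates of the images of $h$ and $e$. By the choice of $h$, the maximal tori of $Q$ are maximal in $S$. The conjugate of $e$ is regular nilpotent and lies in the Lie algebra of a Borel subgroup $B_Q$ of $Q^\circ$. Let $B$ be a Borel subgroup of $S$ containing $B_Q$, and take roots relative to a maximal torus of $B_Q$. A regular nilpotent element of $\Lie B$ has a nonzero component in each simple root space. Since $\Lie B_Q$ is stable under the torus, it contains these root spaces, and $B_Q=B$. Thus $Q$ is both parabolic and reductive, contrary to $Q\ne S$.

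{\it Kind 4.} The torus $T_n$ has a fixed point in the affine space $Y$. Take it as the origin, so that $Y$ is an irreducible representation $(\rho,V)$. An element $u\in\Lie\Gamma$ acts by the vector field $y\mapsto\rho(u)y+\varphi(u)$, where $\varphi:\Lie\Gamma\to V$ is linear, surjective and $T_n$-equivariant. Choose a weight $\lambda$ of $V$, taking $\lambda=0$ if possible. Let $\ell\ne0$ be a linear form on $V$ that kills the other weight spaces. Then $v=\ell\circ\varphi$ is a nonzero element of $\omega^\lambda$. In case (ii) the action factors through $G_{n_0}$, so $v\in\omega_{n_0}$. In both cases there is $r\in\mathcal R$ with $r(v)\ne0$, and $r$ has weight $\lambda$.

The group $\rho(\Gamma)$ is reductive, with maximal torus $\rho(T_n)$. If $\lambda=0$, then $\rho(r_n)\in K\otimes\Lie\rho(T_n)$, and therefore $\ell\circ\rho(r_n)=0$. If $\lambda\ne0$, then $\lambda$ is not a root of $\rho(\Gamma)$, for otherwise the $\lambda$-string through the weight $\lambda$ would contain the weight $0$. In this case $\rho(r_n)=0$. By the observation there is $y$ with $\rho(r_n)y+\varphi(r_n)=0$. Applying $\ell$ gives $r(v)=0$, a contradiction.
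\end{proof}

\section{Realization over a Given Field}

\subsection{Normalizing the Derivations}

Assume $d\ge1$, and choose $x\in\cF$ with $\delta x\ne0$. Put
\[\delta'=(\delta x)^{-1}\delta,\qquad \epsilon_i'=\epsilon_i-(\epsilon_ix)\delta'.\]
On any differential extension of $\cF$, the commutators of these derivations are $\cF$-multiples of $\delta$ that kill $x$, so they vanish. The substitution can be reversed in the same way. It changes neither the differential extensions of $\cF$, nor their isomorphisms over $\cF$, nor the field $\cK$, on which $\epsilon_i'=\epsilon_i$. It therefore does not change which groups occur. In this section it is assumed that
\[\delta x=1,\qquad\epsilon_1x=\cdots=\epsilon_mx=0.\]

The next lemma is a well-known consequence of Ritt reduction.

\begin{lemma}\label{structure}
The field $\cF$ is the quotient field of an $(\E,\delta)$-subring $B[\Sigma]$, where $B$ is a finitely generated $\cC$-algebra containing $x$, and the set $\Sigma$ is algebraically independent over $B$.
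\end{lemma}
\begin{proof}
Let $\eta$ be a finite family of generators of $\cF$. Let $A$ be a characteristic set of its defining ideal, and $I$ the product of the initials and separants of $A$. Let $B$ be generated by $1/I(\eta)$ and the derivatives of $\eta$ that are present in $A$. Let $\Sigma$ consist of the other derivatives that are not proper derivatives of leaders. Partial reduction shows that $\cC\{\eta\}[1/I(\eta)]=B[\Sigma]$.

Given a polynomial relation among the elements of $\Sigma$ over $B$, clear denominators and reduce its coefficients with respect to $A$, using a common product of initials. The result is a reduced element of the defining ideal, so it is zero. The relation was therefore trivial. Finally, move finitely many elements of $\Sigma$ into $B$ so that $x\in B$.
\end{proof}

\subsection{Residue Fields}

\begin{proposition}\label{residue}
For all but finitely many $c\in k$, the field $\cF$ has a discrete valuation ring $\cO_c\supset\cC$ that is stable under $\E$ and $\delta$ and has uniformizer $z=x-c$. Its residue field $K_c$ is an $\E$-field. If $d>m$, there is $f\in K_c$ such that $Lf\ne0$ for all nonzero $L\in D$.
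\end{proposition}
\begin{proof}
After inverting an element, $B$ is smooth over $\cC[x]$. For all but finitely many $c$, the ring $B/(z)$ is then nonzero and smooth. Let $B'$ be one of the domains of which it is the product. The localization $\cO_c$ of $B[\Sigma]$ at the kernel of $B[\Sigma]\to B'[\Sigma]$ is a discrete valuation ring with uniformizer $z$. It is a localization of a differential ring, so it is stable under the derivations. Since $\E$ kills $z$ and all idempotents, $B'[\Sigma]$ is an $\E$-ring. Its quotient field $K_c$ has transcendence degree $d-1$ over $\cC$.

Assume $d>m$. By moving finitely many elements of $\Sigma$ into $B'$, arrange that $B'$ contains algebraically independent elements $y_1,\ldots,y_m$ together with all the $\epsilon_iy_j$. There is a $\cC$-algebra homomorphism $p:B'\to\cC$, not a differential one, such that
\begin{equation}\label{det}
\det\bigl(p(\epsilon_iy_j)-\epsilon_ip(y_j)\bigr)\ne0.
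\end{equation}
Indeed, since $\cC$ is constrainedly closed, it suffices to find such a $p$ with values in some $\E$-extension of $\cC$. Complete the $y_j$ to a transcendence basis of $B'$, send the basis to $\E$-indeterminates, and extend algebraically. The $\epsilon_ip(y_j)$ are then algebraically independent over $p(B')$, and (\ref{det}) holds.

Extend $p$ by sending $\Sigma$ to $0$, let $\fn$ be its kernel, and put $u_j=y_j-p(y_j)$. Because $B'$ is smooth, the graded ring of $B'[\Sigma]$ along $\fn$ is the polynomial ring $\operatorname{Sym}(\fn/\fn^2)$, and the $\fn$-adic order extends to a valuation of $K_c$. Each $\epsilon_i$ lowers the order by at most one. On leading forms it induces the $\cC$-linear derivation $\partial_i$ given by $\partial_i\bar u=p(\epsilon_iu)$ for $u\in\fn$. By (\ref{det}), the $\bar u_j$ are linearly independent, and on $\cC(\bar u_1,\ldots,\bar u_m)$ the $\partial_i$ are obtained from the $\partial/\partial\bar u_j$ by an invertible matrix over $\cC$.

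Take $f=1/(u_1\cdots u_m)$. If $L$ has order $n$ and highest homogeneous part $L_n$, the term of degree $-m-n$ in $Lf$ is
\[L_n(\partial_1,\ldots,\partial_m)\,\frac1{\bar u_1\cdots\bar u_m}.\]
This is not zero, since distinct monomials in the $\partial/\partial\bar u_j$ send $1/(\bar u_1\cdots\bar u_m)$ to nonzero multiples of distinct Laurent monomials.
\end{proof}

The Taylor map $u\mapsto\sum_j\overline{\delta^ju}\,z^j/j!$, where the bar now denotes the residue class, is a $\delta$-homomorphism $\cO_c\to K_c[[z]]$. It sends units to units and $x-c$ to $z$, so it extends to an embedding of $\cF$ in $K_c((z))$.

\subsection{The Existence Theorem}

\begin{theorem}\label{existence}
Assume $d\ge1$. An $\E$-group $G$ occurs over $\cF$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $d>m$, and the torsion submodule of $\omega$ has finite dimension over $\cC$.
\item[\rm(ii)] For some $n_0$ and all $n\ge n_0$, the kernel of $G_n\to G_{n_0}$ lies in $[U_n,U_n]$.
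\end{enumerate}
\end{theorem}
\begin{proof}
{\it Step 1: a finite extension.} Let $W$ be as in Corollary \ref{weights}. By the Riemann existence theorem, $k(x)$ has a Galois extension $M$ with group $W$. The algebraic closure $\cF_0$ of $\cC(x)$ in $\cF$ has finite degree, by Lemma \ref{structure}. After $M$ is moved by a fractional linear transformation over $k$, none of its branch points is a branch point of $\cF_0$. Then $M\cC\cap\cF$ is unramified over $\cC(x)$, and so equals $\cC(x)$. Therefore $\cF'=\cF\otimes_{k(x)}M$ is a Galois extension of $\cF$ with group $W$. Its field of $\delta$-constants is $\cC$, and $\E$ kills $M$.

{\it Step 2: the poles.} Form the list of Section \ref{poles} for $G^\circ$. Each pole is assigned its own value $c\in k$, unramified in $M$ and allowed by Proposition \ref{residue}, and is regarded as having coefficients in $\fg(K_c)$. The set $\mathcal R$ is chosen as follows, and its elements are then scaled to be nonresonant.

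In case (ii), take finitely many elements of the spaces $\fg^\lambda(\cC)$ that separate $\omega_{n_0}$ (Lemma \ref{cotangent}).

In case (i), take finitely many such elements that separate the torsion submodule of $\omega$. A finitely generated torsion-free module over the Noetherian domain $D$ embeds in a free module. So there are finitely many $D$-linear maps $X:\omega^\lambda\to D$, for various $\lambda$, whose common kernel in $\omega$ is the torsion submodule. For each $X$ choose a new $c$, take $f\in K_c$ as in Proposition \ref{residue}, and include in $\mathcal R$ the element
\[r\in\fg^\lambda(K_c),\qquad r(v)=X(v)f.\]
It has the same kernel as $X$. Hence $\mathcal R$ separates $\omega$.

Let $c_1,\ldots,c_\nu$ be the values assigned. By weak approximation, each $f$ lifts to an element of $\bigcap_j\cO_{c_j}$. In the $i$th pole, replace $z$ by $x-c_i$ and replace $f$, if it is present, by its lift. This gives $b_i\in\fg(\cF)$, because $x-c_i$ is an $\E$-constant. The values of $(x-c_i)^3b_i$ lie in every $\cO_{c_j}$, and $b_i$ has the $i$th pole under the Taylor embedding at $c_i$.

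Choose a place $p_i$ of $M$ above $c_i$. Choose $u_i\in M$ so that $u_i-1$ vanishes to order at least $3$ at $p_i$, and $u_i$ vanishes to order at least $3$ at all the other places above $c_1,\ldots,c_\nu$. Put
\[a=\sum_{i=1}^\nu\sum_{w\in W}w(u_i)\Ad(w)b_i\in\fg(\cF').\]
Then
\begin{equation}\label{equivariance}
w(a)=\Ad(w^{-1})a\qquad(w\in W).
\end{equation}
The Taylor embedding at $c_j$ and the expansion of $M$ at $p_j$ together embed $\cF'$ in $K_{c_j}((z))$. Since $W$ acts freely on the places above $c_j$, the function $w(u_i)$ vanishes to order at least $3$ at $p_j$ unless $i=j$ and $w=1$. Thus $a-b_j$ has values in $K_{c_j}[[z]]$, and $a$ has every pole in the list.

{\it Step 3: the extension.} Let $\cG=\bigcup_n\cF'(G_n^\circ)$ be the quotient field of $\cF'\otimes_\cC\cC\langle G^\circ\rangle$. As an $\E$-field it is generated over $\cF'$ by a generic point $\eta$ of $G^\circ$. The derivations $\delta_{a_n}$ are compatible and define an extension of $\delta$ to $\cG$. On $\cC\langle G^\circ\rangle$ this extension is the composite
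\[\cC\langle G^\circ\rangle\longrightarrow\omega\otimes_\cC\cC\langle G^\circ\rangle\xrightarrow{\ a\otimes1\ }\cF'\otimes_\cC\cC\langle G^\circ\rangle,\]
where the first map is obtained by differentiating the multiplication in its first variable at the identity. The first map commutes with $\E$ by P2, and the second does because $a$ is $D$-linear. So $\cG$ is a finitely generated $(\E,\delta)$-extension of $\cF$, which may be embedded in $\cU$. By Proposition \ref{local}, $\cG^\delta=\cC$.

{\it Step 4: the Galois group.} Put $\widetilde G=\{(w,g)\in W\times G\mid g\in wG^\circ\}$. Let $\sigma$ be an isomorphism of $\cG$ over $\cF$, with restriction $w\in W$ to $\cF'$. By (\ref{equivariance}), the points $\sigma\eta$ and $w^{-1}\eta$ of $G$ have the same logarithmic derivative in $H$. Therefore
\begin{equation}\label{action}
\sigma\eta=w^{-1}\eta g\qquad\text{with }(w,g)\in\widetilde G(\cK).
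\end{equation}
It follows that $\cG\sigma\cG=\cG\cdot\cC\langle g\rangle$. So $\cG$ is $\E$-strongly normal over $\cF$, and $\cC\langle\sigma\rangle=\cC\langle g\rangle$. By (\ref{action}), the map $\sigma\mapsto(w,g)$ is an injective homomorphism.

Conversely, let $(w,g)\in\widetilde G(\cK)$. Since $\cG$ and $\cK$ are linearly disjoint over $\cC$, the point $\eta$ remains generic over $\cF'\cK$. So (\ref{action}) defines an $\E$-automorphism of $\cG\cK$ over $\cK$ that extends $w$. It commutes with $\delta$, because
\[l\delta\bigl(\nabla_n(w^{-1}\eta g)\bigr)=(\Ad(w^{-1})a)_n=w(a_n)\qquad\text{for all }n.\]
Thus the homomorphism is bijective. An isomorphism $\cG\sigma\cG\to\cG\sigma'\cG$ over $\cG$ that carries $\sigma$ to $\sigma'$ carries $(w,g)$ to $(w',g')$, by (\ref{action}). As in \cite[Proposition 3.64]{land}, this makes the bijection an $\E$-$\cC$-isomorphism \cite[pages 90 and 97]{kol85}.

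The projection $\widetilde G\to G$ is surjective with finite kernel. The fixed field of this kernel is $\E$-strongly normal over $\cF$ with Galois group $G$.
\end{proof}

\begin{remark}
If $G\subset\mathrm{GL}_N$, the extension obtained is a parameterized Picard--Vessiot extension in the sense of {\rm\cite{cs}}. By Hilbert's Theorem 90 there is $Z\in\mathrm{GL}_N(\cF')$ with $w(Z)=Zw$ for $w\in W$. Then $\sigma(Z\eta)=Z\eta g$. So $Z\eta$ generates the fixed field and satisfies a linear $\delta$-equation over $\cF$.
\end{remark}

\section{The Groups That Occur}

\subsection{Homomorphisms to $G_a$}

For a connected $\E$-group $G$, put $\mathrm X(G)=\bigcup_n\Hom(G_n,G_a)$. This is a $D$-module, since a derivative of a homomorphism to $G_a$ is again such a homomorphism.

\begin{lemma}\label{primitives}
If a connected $\E$-group $G$ occurs over $\cF$, then $\mathrm X(G)$ embeds in the $D$-module $\cF/\delta\cF$.
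\end{lemma}
\begin{proof}
The argument is that of \cite[Section 2]{singer}. Let $\cG$ be the extension, and let $\chi\in\mathrm X(G)$. The conjugates of a finite family of generators of $\cG$ form a principal homogeneous space for $G(\cK)$, defined over $\cF$ \cite[Section 2]{lsp}. Push it out along $\chi:G(\cK)\to G_a(\cU)$. Every differential algebraic principal homogeneous space for $G_a(\cU)$ is trivial \cite[Chapter VII, Section 3]{kol85}. Hence there is $b_\chi\in\cG$ with $\sigma b_\chi=b_\chi+\chi(\sigma)$ for all $\sigma$.

This element is unique modulo $\cF$, and $\delta b_\chi$ is invariant, so it lies in $\cF$. The map $\chi\mapsto\delta b_\chi+\delta\cF$ is $D$-linear. If $\delta b_\chi\in\delta\cF$, then $b_\chi\in\cF$ because $\cG^\delta=\cC$, and so $\chi=0$.
\end{proof}

\begin{lemma}\label{characters}
If $G$ is connected and commutative, the differential at the identity embeds $\mathrm X(G)$ in $\omega$ as a $D$-submodule of finite codimension over $\cC$.
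\end{lemma}
\begin{proof}
The map is $D$-linear, and it is injective since the characteristic is zero. Each $G_n$ is an extension of the same semiabelian variety $R$ by the vector group $U_n$. There is an exact sequence
\[\Hom(G_n,G_a)\to\Hom(U_n,G_a)\to\operatorname{Ext}(R,G_a),\]
whose last term has finite dimension \cite[Chapter VII]{serre}. The codimension of $\Hom(G_n,G_a)$ in $\omega_n$ is therefore at most $\dim R+\dim\operatorname{Ext}(R,G_a)$ for every $n$.
\end{proof}

\begin{lemma}\label{torsion}
Assume $d\le m$, with the derivations normalized if $d\ge1$. Then $\cF/\delta\cF$ is a torsion $D$-module.
\end{lemma}
\begin{proof}
If $d=0$, the module is $\cC$. Otherwise a count of the kind used by Lipshitz \cite{lipshitz} applies. By Lemma \ref{structure}, any $a\in\cF$ lies in a finitely generated $\cC$-algebra of dimension $d$ that is stable under the derivations. Each derivation raises the degree in the generators by a bounded amount. So the derivatives of $a$ of order at most $n$ lie in a space of dimension $O(n^d)$. There are $\binom{n+m+1}{m+1}$ of them, and hence $a$ is killed by a nonzero operator in $\cC[\E,\delta]$.

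Since $\delta$ is central, this operator can be written $\delta^j(L+\delta L')$ with $0\ne L\in D$. Then $La+\delta L'a\in\cC[x]\subset\delta\cF$.
\end{proof}

\subsection{The Main Theorems}

\begin{theorem}\label{algebraic}
Let $m\ge1$ and $\cF\ne\cC$. An algebraic group $H$ over $\cC$, regarded as an $\E$-group, occurs over $\cF$ if and only if $d>m$ or $H^\circ=[H^\circ,H^\circ]$.
\end{theorem}
\begin{proof}
If $d>m$, apply case (i) of Theorem \ref{existence}, since $\omega$ is free.

If $H^\circ$ is perfect, so is $\Lie H$. The kernel $N_n$ of $\tau_nH\to H$ is unipotent. When it is filtered by the kernels of the maps to the $\tau_jH$, its graded Lie algebra is $\Lie H\otimes J/J^{n+1}$, where $J$ is the ideal generated by the variables in a polynomial ring in $m$ variables. The parts of degree at least $2$ are spanned by brackets. So the kernel of $\tau_nH\to\tau_1H$ lies in $[N_n,N_n]\subset[U_n,U_n]$, and case (ii) applies with $n_0=1$.

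Finally suppose that $d\le m$, that $A=H^\circ/[H^\circ,H^\circ]$ is nontrivial, and that $H$ occurs. Then $H^\circ$ occurs over a finite extension of $\cF$, which has the same $d$. By Lemmas \ref{primitives} and \ref{torsion}, $\mathrm X(H^\circ)$ is a torsion module. But it contains $\mathrm X(A)$, which by Lemmas \ref{cotangent} and \ref{characters} is a nonzero submodule of a free module.
\end{proof}

\begin{theorem}\label{main}
For $m=1$, the following conditions are equivalent.
\begin{enumerate}
\item Every $\E$-$\cC$-group is the Galois group of an $\E$-strongly normal extension of $\cF$.
\item The group $G_a$ is the Galois group of such an extension.
\item The transcendence degree of $\cF$ over $\cC$ is at least $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly condition 1 implies condition 2. Since $\mathrm X(G_a)=D$, condition 2 implies condition 3 by Lemmas \ref{primitives} and \ref{torsion}. For $m=1$ and $L\ne0$, the module $D/DL$ has dimension equal to the order of $L$. So every finitely generated torsion $D$-module has finite dimension. Under condition 3, case (i) of Theorem \ref{existence} therefore applies to every $\E$-group.
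\end{proof}

\subsection{Examples}

For $m=1$, all differential algebraic groups occur over $\cC(x,e^x)$, over $\cC(x,\log x)$, and over the field generated by one differential indeterminate. The case of several principal derivations $\delta_1=\delta,\delta_2,\ldots,\delta_n$ gives a similar example. Adjoining variables $x_2,\ldots,x_n$, with $\delta_j=\partial/\partial x_j$, to both fields of an extension does not change its Galois group. Hence all groups occur over $\cC(x_1,\ldots,x_n,e^{x_1})$.

The next proposition shows that the hypothesis on the torsion in Theorem \ref{existence} cannot be weakened for commutative groups.

\begin{proposition}\label{sharp}
Let $m\ge1$ and $\cF=\cC\langle y\rangle_{\E,\delta}$, where $y$ is a differential indeterminate. A connected commutative $\E$-group occurs over $\cF$ if and only if the torsion submodule of its cotangent module has finite dimension.
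\end{proposition}
\begin{proof}
Sufficiency is given by Theorem \ref{existence}. For necessity, let $a\in\cF$ satisfy $La\in\delta\cF$ with $0\ne L\in D$. The derivations act on the differential forms of $\cF$ over $\cC$ and commute with $\dd$. The module $\Omega^1$ is free over $\cF[\E,\delta]$ on $\dd y$, and hence free over $\cC[\E,\delta]$. So $\Omega^1/\delta\Omega^1$ is free over $D$, and $\dd a=\delta\beta$ for some $\beta\in\Omega^1$.

The operator $\delta$ is injective on $\Omega^2$. Indeed, fix a ranking. If $\dd u\wedge\dd u'$, with $u>u'$ derivatives of $y$, is the lexicographically highest term of a $2$-form, then $\dd(\delta u)\wedge\dd u'$ is present in its derivative. Since $\delta\,\dd\beta=0$, the form $\beta$ is closed. A closed rational $1$-form on an affine space can be written $\dd g+\sum c_i\,\dd f_i/f_i$ with $c_i\in\cC$. It follows that
\[a-\delta g-\sum c_i\,\delta f_i/f_i\in\cC.\]
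The classes of $1$ and $\delta f/f$ in $\cF/\delta\cF$ are killed by $\E$, because $\epsilon_j(\delta f/f)=\delta(\epsilon_jf/f)$. Thus the torsion submodule of $\cF/\delta\cF$ is a sum of copies of $\cC$, and its finitely generated submodules have finite dimension. Lemmas \ref{primitives} and \ref{characters} complete the proof.
\end{proof}

For $m\ge2$, the subgroup of $G_a$ defined by $\epsilon_1u=0$ has cotangent module $D/D\epsilon_1$, which is torsion and of infinite dimension. This subgroup does not occur over $\cC\langle y\rangle_{\E,\delta}$, although $G_a$ does. So the equivalence of conditions 1 and 2 in Theorem \ref{main} is special to $m=1$.

Lemma \ref{primitives} and the computation of the torsion just made require only that $\cC$ be algebraically closed. Let $\cC$ be the algebraic closure of $\mathbb Q(t)$, with $\epsilon=\dd/\dd t$. If the subgroup of $G_a$ defined by $\epsilon u=u$ occurred over $\cC\langle y\rangle_{\E,\delta}$, then $D/D(\epsilon-1)$ would embed in a sum of copies of $\cC$. The equation $\epsilon u=u$ would then have a nonzero solution in $\cC$, which it does not. Thus Theorem \ref{main} fails for constants that are only algebraically closed.

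\section{Appendix}

Here $\cC$ is an arbitrary $\E$-field, and $\delta$ is replaced by any nonempty finite set $\Delta$ of derivations, as in \cite[Theorem 3.66]{land}. The universal field $\cU$ is taken to be saturated, and $\cK=\cU^\Delta$. An $\E$-$\cC$-group is regarded as a group definable over $\cC$ in the $\E$-field $\cU$ (see \cite{pillay,lsp}).

\begin{theorem}
Every $\E$-$\cC$-group $G$, connected or not, is the Galois group of an $\E$-strongly normal extension whose field of $\Delta$-constants is $\cC$.
\end{theorem}
\begin{proof}
Put $\pi=G/G^\circ$. Let $Z$ be the set of pairs $(s,f)$, where $s:\pi\to G$ is a section of the projection and $f:\pi\to\cU$ is injective. By elimination of imaginaries, $Z$ is definable over $\cC$ in the $\E$-field $\cU$. If $\bar g$ denotes the class of $g$ in $\pi$, the formula
\[(s,f)g=\bigl(p\mapsto s(p\bar g^{-1})g,\ \ p\mapsto f(p\bar g^{-1})\bigr)\]
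defines a free right action of $G$ on $Z$.

Call $(s,f)$ generic over an $\E$-field $K\supset\cC$ if the $s(p)$ and $f(p)$ are independent generic points, over the algebraic closure of $K$, of the cosets $p$ and of the affine line. This condition defines a single type over that closure, invariant under automorphisms over $K$ and under $G(K)$. In particular $\cC\langle\xi\rangle_\E$ is regular over $\cC$ when $\xi$ is generic over $\cC$.

Call $\xi$ free over $K\subset\cK$ if a transcendence basis of $K\langle\xi\rangle_\E$ over $K$ is $\Delta$-algebraically independent over $K$. By \cite[Section 3.1]{land}, this does not depend on the basis, and generic free points exist and all have the same $(\E,\Delta)$-type. Choose $\xi$ generic and free over $\cC$, and put $\cG=\cC\langle\xi\rangle_{\E,\Delta}$. By the same reference and regularity, $\cG^\Delta=\cC$.

Let $g\in G(\cK)$ and $K=\cC\langle g\rangle$. Since $\cG$ and $K$ are linearly disjoint over $\cC$, the point $\xi$ is generic and free over $K$. So is $\xi g$, because $K\langle\xi g\rangle_\E=K\langle\xi\rangle_\E$. Hence an automorphism of $\cU$ over $\cC$ sends $\xi$ to $\xi g$, and it preserves the orbit $\xi G(\cK)$.

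Let $\cF\subset\cG$ be generated over $\cC$ by a canonical parameter of this orbit. The conjugates of $\xi$ over $\cF$ are then exactly the points of the orbit. So the equation $\sigma\xi=\xi g$ defines a bijection between the isomorphisms of $\cG$ over $\cF$ and $G(\cK)$. Because the action is free, $\cG\sigma\cG=\cG\cdot\cC\langle g\rangle$. As in Step 4 of the proof of Theorem \ref{existence}, the extension is $\E$-strongly normal and the bijection is an $\E$-$\cC$-isomorphism.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bachmayr} A. Bachmayr, {\it New classes of parameterized differential Galois groups}, arXiv:1603.06797.
\bibitem{bs} A. Borel and J.-P. Serre, {\it Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).
\bibitem{brion} M. Brion, {\it On extensions of algebraic groups with finite quotient}, Pacific J. Math. 279 (2015).
\bibitem{buium} A. Buium, {\it Geometry of differential polynomial functions I: algebraic groups}, Amer. J. Math. 115 (1993).
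\bibitem{cs} P. J. Cassidy and M. F. Singer, {\it Galois theory of parameterized differential equations and linear differential algebraic groups}, IRMA Lect. Math. Theor. Phys. 9; arXiv:math/0502396.
\bibitem{cms} W. J. Cook, C. Mitschi and M. F. Singer, {\it On the constructive inverse problem in differential Galois theory}, Comm. Algebra 33 (2005).
\bibitem{dreyfus} T. Dreyfus, {\it A density theorem for parameterized differential Galois theory}, arXiv:1203.2904.
\bibitem{flln} J. Freitag, O. Le\'on S\'anchez, W. Li and J. Nagloo, {\it On the number of independent solutions of algebraic differential equations}, with an appendix by M. F. Singer, arXiv:2603.12387.
\bibitem{fg} E. Frenkel and B. Gross, {\it A rigid irregular connection on the projective line}, Ann. of Math. 170 (2009).
\bibitem{hartmann} J. Hartmann, {\it On the inverse problem in differential Galois theory}, J. Reine Angew. Math. 586 (2005).
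\bibitem{humphreys} J. E. Humphreys, {\it Linear Algebraic Groups}, Springer, 1975.
\bibitem{kol55} E. R. Kolchin, {\it On the Galois theory of differential fields}, Amer. J. Math. 77 (1955).
\bibitem{kol73} E. R. Kolchin, {\it Differential Algebra and Algebraic Groups}, Academic Press, 1973.
\bibitem{kol85} E. R. Kolchin, {\it Differential Algebraic Groups}, Academic Press, 1985.
\bibitem{kostant} B. Kostant, {\it The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem{kovacic} J. Kovacic, {\it The inverse problem in the Galois theory of differential fields}, Ann. of Math. 89 (1969).
\bibitem{land} P. Landesman, {\it Generalized differential Galois theory}, Trans. Amer. Math. Soc. 360 (2008); arXiv:0707.3583.
\bibitem{lsm} O. Le\'on S\'anchez and D. Meretzky, {\it Parameterized D-torsors in differential Galois theory}, arXiv:2603.03658.
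\bibitem{lsp} O. Le\'on S\'anchez and A. Pillay, {\it Some definable Galois theory and examples}, Bull. Symb. Log. 23 (2017); arXiv:1511.05541.
\bibitem{lipshitz} L. Lipshitz, {\it The diagonal of a D-finite power series is D-finite}, J. Algebra 113 (1988).
\bibitem{mos} A. Minchenko, A. Ovchinnikov and M. F. Singer, {\it Unipotent differential algebraic groups as parameterized differential Galois groups}, J. Inst. Math. Jussieu 13 (2014).
\bibitem{ms} C. Mitschi and M. F. Singer, {\it Monodromy groups of parameterized linear differential equations with regular singularities}, Bull. Lond. Math. Soc. 44 (2012).
\bibitem{moosa} R. Moosa and T. Scanlon, {\it Jet and prolongation spaces}, J. Inst. Math. Jussieu 9 (2010).
\bibitem{pillay} A. Pillay, {\it Some foundational questions concerning differential algebraic groups}, Pacific J. Math. 179 (1997).
\bibitem{vdps} M. van der Put and M. F. Singer, {\it Galois Theory of Linear Differential Equations}, Springer, 2003.
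\bibitem{rosenlicht} M. Rosenlicht, {\it Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).
\bibitem{serre} J.-P. Serre, {\it Algebraic Groups and Class Fields}, Springer, 1988.
\bibitem{singer} M. F. Singer, {\it Linear algebraic groups as parameterized Picard--Vessiot Galois groups}, J. Algebra 373 (2013); arXiv:1108.0406.
\end{thebibliography}

\end{document}
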